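\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\pf}{\noindent Proof - }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\large\bf Gap Probabilities in Asymmetric Gaussian and Jacobi Unitary Ensembles:\\
Minimal Differential Equations and Painlev\'e Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probabilities that $(-s,s)$ contains all, or none, of the eigenvalues of an
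$N\times N$ unitary ensemble with weight $e^{-(x-c)^2}$ or $(1-x)^\alpha(1+x)^\beta$. For even
weights they are known to be given by Painlev\'e transcendents. For all $c$, $\alpha$ and $\beta$
we determine the least order of an algebraic differential equation for the logarithmic derivative
whose degree is bounded in $N$. The Painlev\'e-VI evaluation extends from $\alpha=\beta$ to
$\alpha-\beta\in\Z$. In all other asymmetric cases the least order is four, except that it drops
for the end intervals when a Jacobi exponent is an integer. When the order is four, the
probability cannot be built, uniformly in $N$, from any finite number of Painlev\'e
transcendents, or from any succession of equations of order at most three.
\end{abstract}
\noindent AMS classification - primary: 60B20, secondary: 34M55, 34M56, 12H05, 33C45

\section{Introduction}

Since the work of Jimbo, Miwa, M\^ori and Sato \cite{JMMS} on the sine kernel, many gap
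probabilities of random matrix theory have been evaluated in terms of Painlev\'e transcendents. In
the finite classical unitary ensembles this can be done when the gap has one free endpoint
\cite{TW,HS}. Two free endpoints lead in general to partial differential equations
\cite{TW,ASvM}, or to coupled Painlev\'e systems \cite{WX,LC}. Witte, Forrester and Cosgrove
\cite{WFC} showed that for an even Gaussian or Jacobi weight, with the endpoints at $\pm s$, one
Painlev\'e-V or Painlev\'e-VI transcendent is enough. The even case was developed further in
\cite{Fo,MC,LCF}. For unequal Jacobi exponents, Propositions 7 and 13 of \cite{WFC} give a
coupled system, which is not reduced there.

Our purpose is to settle the question of reduction for all values of the parameters. The
eigenvalue p.d.f.\ is proportional to $\prod_l w(x_l)\prod_{j<k}(x_k-x_j)^2$, where
\begin{equation}
w(x)=\begin{cases} e^{-(x-c)^2}, & x\in\mathbb R,\quad c\in\mathbb R\quad\text{(Gaussian)},\\
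(1-x)^\alpha(1+x)^\beta, & |x|<1,\quad \alpha,\beta>-1\quad\text{(Jacobi)}.\end{cases}
\end{equation}
Let $I$ be either the \emph{end intervals} $|x|>s$ or the \emph{interior interval} $|x|<s$. Let
$E_N(s)$ be the probability that $I$ contains no eigenvalue, and put
\[ R_N(s)=\frac{d}{ds}\log E_N(s). \]
For fixed $N$, $E_N$ is a polynomial in $s$, $w(\pm s)$ and $\int_{-s}^s w$. The content of a
Painlev\'e evaluation is that its complexity does not grow with $N$. We therefore keep track of
degrees.

\begin{definition}
An \emph{equation} of order at most $k$ and degree at most $D$ for $f(s)$ is a relation
$P(s,f,\dots,f^{(k)})=0$, with $P$ a non-zero complex polynomial of total degree at most $D$.
\end{definition}

Put $n(0)=0$, $n(\alpha)=1$ for $\alpha=1,2,\dots$, and $n(\alpha)=2$ for $\alpha\notin\Z$. Define
$\rho$ by the following table.
\[
\begin{array}{l|cc}
 & c=0,\ \text{resp. }\alpha-\beta\in\Z & \text{otherwise}\\ \hline
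\text{Gaussian, either choice of } I & 2 & 4\\
\text{Jacobi, interior interval} & 2 & 4\\
\text{Jacobi, end intervals} & \max\{n(\alpha),n(\beta)\} & n(\alpha)+n(\beta)
\end{array}
\]

\begin{theorem}\label{T1}
{\rm (i)} There is a non-zero polynomial $P$ with $P(N,s,R_N,\dots,R_N^{(\rho)})=0$ for all $N\ge1$.

{\rm (ii)} For each $D$, only finitely many $R_N$ satisfy an equation of order less than $\rho$ and
degree at most $D$. The coefficients of the equation may depend on $N$ in any way.
\end{theorem}

\begin{theorem}\label{T2}
In the Jacobi case let $\alpha-\beta\in\Z$ and $\gamma=\min(\alpha,\beta)$. For the end intervals
assume $\gamma\ne0$. There is a rational function $Q$, independent of $N$, such that
\[ R_N(s)=Q\big(N,s,q(s^2),q'(s^2)\big),\qquad N\ge2, \]
where $q(t)$ solves the Painlev\'e-VI equation with the four standard parameters
\begin{equation}\label{pvi}
\Big(\tfrac18(2N+2\gamma+1)^2,\ -\tfrac18,\ \tfrac12\gamma^2,\ \tfrac12\Big).
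\end{equation}
\end{theorem}

The function $Q$ is produced by an explicit recursion of $|\alpha-\beta|$ steps. In the excluded
case $\gamma=0$, a Riccati equation replaces Painlev\'e-VI.

Theorem \ref{T1} leaves a natural possibility open. For even weights $E_N$ is a product of two
Painlev\'e $\tau$-functions \cite{Fo}, and a product of two unrelated $\tau$-functions would be
compatible with $\rho=4$. Our last result excludes this and every similar representation.

\begin{definition}
A \emph{chain} of complexity at most $D$ for $f$ is a list $f_1,\dots,f_J=f$, $J\le D$, of functions
meromorphic on a disc, with the following property. Each $f_j$ satisfies a polynomial relation of
degree at most $D$ among $s$, $f_j,f_j',f_j'',f_j'''$, and the derivatives of orders $0,\dots,D$ of
$f_1,\dots,f_{j-1}$. This relation remains non-trivial in $f_j,\dots,f_j'''$ when the earlier
functions are substituted.
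\end{definition}

Algebraic operations, integrals, exponentials, and Painlev\'e transcendents of arguments already
constructed are all allowed as links in a chain.

\begin{theorem}\label{T3}
If $\rho=4$, then for each $D$ only finitely many $R_N$ have a chain of complexity at most $D$.
\end{theorem}

The upper bound four is implicit in the isomonodromic description of gap probabilities
\cite{Ma,BD,WX}, and we do not claim it as new. We give an explicit system of four first order
equations, but do not expand the scalar equation that results from elimination. To our knowledge
the new results are the lower bounds, Theorem \ref{T2} for $\alpha\ne\beta$, and Theorem \ref{T3}.

Several ideas come from elsewhere. The recursion in Theorem \ref{T2} is a Schlesinger
transformation \cite{JM}. Proposition \ref{dich} is a form of the irreducibility theorem for
Painlev\'e-III \cite{Mu,UW}, which we prove directly in the variables we need. Algebraic relations
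between Painlev\'e transcendents are studied in \cite{FN,EN}, and testing such a relation on
Riccati solutions is an idea used in \cite{FN}. Irreducibility of second order equations has been
deduced from nonlinear monodromy in \cite{CL} and from variational equations in \cite{CW}. The
proof of Theorem \ref{T3} combines these two approaches.

Section 2 sets up the formalism. Theorem \ref{T1} is proved for the Gaussian ensemble in Section 3
and for the Jacobi ensemble in Section 4. Theorems \ref{T2} and \ref{T3} are proved in Section 5.

\section{The General Formalism}

Upper bounds for the order will come from elimination, and lower bounds from scaling limits.

\begin{proposition}\label{basic}
{\rm (a)} Suppose that the points $(N,s,X_N(s))$, with $X_N$ a tuple of meromorphic functions, lie
on an algebraic set of dimension at most $k+2$. Suppose that $R_N,\dots,R_N^{(k)}$ are fixed
rational functions of these points, and that no denominator vanishes identically in $s$ for any
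$N$. Then Theorem \ref{T1}{\rm(i)} holds with $k$ in place of $\rho$.

{\rm (b)} Let a sequence of tuples of functions converge pointwise. If each tuple satisfies a
non-trivial polynomial relation of degree at most $D$, then so does the limit.
\end{proposition}
\pf (a) On each component on which they are defined, the $k+3$ functions
$N,s,R,\dots,R^{(k)}$ are algebraically dependent. Multiply these relations together.
(b) Normalise the coefficient vectors to have length one and take a convergent subsequence. \qed

In (b) the functions may depend on auxiliary parameters which do not occur in the relations. Affine
changes of the variables, including a separate rescaling of each derivative, preserve degrees.

We write $\Lambda=\operatorname{diag}(1,-1)$ and $\la X,X'\ra=\operatorname{tr}XX'$. For a column
vector $v$ we put $v^\perp=(-v_2,v_1)$, so that $v^\perp u=\det(v,u)$. Let $W$ equal $0$ on $I$ and
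$w$ elsewhere. Then $E_N$ is a constant multiple of the Hankel determinant
$\det(\int x^{i+j}W\,dx)_{i,j=0}^{N-1}$. Let $\pi_j$ be the monic orthogonal polynomials for $W$,
with squared norms $h_j$.

The matrix $Y(x)$ of \cite{FIK} has first column $(\pi_N,-2\pi i\,\pi_{N-1}/h_{N-1})^T$. Its second
column is the Cauchy transform $\frac1{2\pi i}\int(\cdot)(t)\,W(t)\,dt/(t-x)$ of the first. It has
determinant one and is characterised by its jump
$\left(\begin{smallmatrix}1&W\\0&1\end{smallmatrix}\right)$, its integrable singularities, and the
expansion
\[ Y=(1+Y_1/x+\cdots)\,x^{N\Lambda},\qquad m:=(Y_1)_{12}=-h_N/2\pi i\neq0 . \]
The next statement is standard \cite{Ma,BD}.

\begin{proposition}\label{lax}
The matrix $\Psi=Yw^{\Lambda/2}$ satisfies
\begin{equation}\label{laxeq}
\Psi_x\Psi^{-1}=A(x)=\frac{A_+}{x-s}+\frac{A_-}{x+s}+A^0(x),\qquad
\Psi_s\Psi^{-1}=-\frac{A_+}{x-s}+\frac{A_-}{x+s},
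\end{equation}
where $A^0$ is traceless, rational, and regular at $\pm s$. Moreover $A_\pm=v_\pm v_\pm^\perp$, and
\begin{align}
v_\pm'&=\big(A_\mp/s\pm A^0(\pm s)\big)v_\pm, \label{sys}\\
R_N&=\la A_+,A_-\ra/s+\la A_+,A^0(s)\ra-\la A_-,A^0(-s)\ra. \label{Ham}
\end{align}
\end{proposition}
\pf The jumps of $\Psi$ do not depend on $x$ or $s$. Near $x_0=\pm s$ we have
$\Psi=\hat\Psi\left(\begin{smallmatrix}1&\kappa\log(x-x_0)\\0&1\end{smallmatrix}\right)$, with
$\hat\Psi$ holomorphic and $2\pi i\kappa=(W(x_0-)-W(x_0+))/w(x_0)$. Liouville's theorem gives
(\ref{laxeq}) with $v_\pm=\kappa^{1/2}\psi(\pm s)$, where $\psi$ is the first column of $\Psi$.
Taking the total derivative of $\psi(\pm s)$ gives (\ref{sys}).

The residue of $\frac12\la A,A\ra$ at $x_0$ is $\kappa\det(\psi,\psi_x)$. By the Christoffel-Darboux
formula this equals $(W(x_0-)-W(x_0+))\sum_{j<N}\pi_j(x_0)^2/h_j$, which is the logarithmic
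derivative of the Hankel determinant with respect to the endpoint $x_0$. Subtracting the residue
at $-s$ from that at $s$ gives (\ref{Ham}). \qed

We may conjugate everything by a diagonal matrix depending on $s$. This leaves (\ref{Ham})
unchanged and replaces (\ref{sys}) by
\begin{equation}\label{gsys}
v_\pm'=\big(A_\mp/s\pm A^0(\pm s)+g\Lambda\big)v_\pm
\end{equation}
for a scalar $g$. If $w$ is even, parity gives $A(-x)=-\Lambda A(x)\Lambda$.

Next let $E_N(s;\xi_+,\xi_-)$ be the Hankel determinant of the weight
$w\,(1-\xi_+\chi_{x>s}-\xi_-\chi_{x<-s})$, divided by that of $w$. Write $E_N(s;\xi)$ when
$\xi_\pm=\xi$. Then $E_N(s;\xi)=\det(1-\xi K_N)$, with $K_N$ the correlation kernel of the ensemble
acting on $|x|>s$.

\begin{proposition}\label{free}
Let $w$ be Gaussian, or Jacobi with $\alpha,\beta,\alpha-\beta\notin\Z$. Every equation satisfied
by $R_N$ is satisfied by $\partial_s\log E_N(s;\xi)$ for all $\xi$. In the Gaussian case with
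$c\ne0$ it is satisfied by $\partial_s\log E_N(s;\xi_+,\xi_-)$ for all $\xi_\pm$.
\end{proposition}
\pf Put $w_\pm=w(\pm s)$ and $F=\C(s,w_+,w_-)$. By induction on $k$ we have
$x^kw=m_kw+(Q_kw)'$, where $m_k$ is constant, $Q_k$ is a polynomial, and $Q_kw$ vanishes at the ends
of the support. The moments of the deformed weight are therefore
\begin{equation}\label{mom}
m_k\mu+\xi_+Q_k(s)w_+-\xi_-Q_k(-s)w_-,\qquad \mu'=\xi_+w_++\xi_-w_-,
\end{equation}
where $\mu$ is the zeroth moment. The moments for the interior interval have the same form with
$\xi_\pm=-1$. Hence, up to constant factors, both gap probabilities and all the $E_N(s;\xi)$ with
$\xi\neq0$ are values of one polynomial over $F$ at different primitives $\mu$ of $w_++w_-$. For
the first claim it is enough to show that such a primitive is transcendental over $F$.

If it is not, then $\mu\in F$. The differential Galois group of $F/\C(s)$ is abelian and acts on
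$w_\pm$ by characters $\chi_\pm$, with $\chi_+\ne1$. We claim that $w_+$ has a primitive $V\in F$.
This is clear if $w_+=w_-$. Otherwise $w_+/w_-$ is not rational, so $\chi_+(g)\ne\chi_-(g)$ for some
group element $g$, and we take $V=(g\mu-\chi_-(g)\mu)/(\chi_+(g)-\chi_-(g))$.

Choose $g_0$ with $\chi_+(g_0)\ne1$, and add a constant to $V$ so that $g_0V=\chi_+(g_0)V$.
Commutativity then gives $gV=\chi_+(g)V$ for all $g$, so $V/w$ is rational. Such a primitive of $w$
vanishes at both ends of the support; in the Jacobi case this uses $\alpha,\beta\notin\Z$. This
contradicts $\int w>0$.

If $c\ne0$, then $s,w_+,w_-,\mu$ are algebraically independent. An equation for $R_N$ is then a
polynomial identity in them, and we may substitute $\xi_\pm w_\pm$ for $w_\pm$ and any corresponding
primitive for $\mu$. \qed

\section{The Gaussian Ensemble}

\subsection{Differential Equations}

\begin{proposition}\label{gauss}
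In the gauge $m=1$ the Gaussian ensemble is governed by (\ref{gsys}) with
\[ A^0(x)=\begin{pmatrix}c-x&2\\(A_++A_-)_{11}-N&x-c\end{pmatrix},\qquad
g=\tfrac12(A_+-A_-)_{12}. \]
Theorem \ref{T1}{\rm(i)} holds for this ensemble.
\end{proposition}
\pf Expansion of (\ref{laxeq}) at infinity gives $A^0=(c-x)\Lambda-[Y_1,\Lambda]$, together with
$(A_++A_-)_{11}=N-2m(Y_1)_{21}$ and $Y_1'=A_--A_+$. The formulae follow. Thus all derivatives of
$R_N$ are rational in $N$, $s$ and the four entries of $v_\pm$. If $c=0$, then
$A_-=\Lambda A_+\Lambda$ and the two entries of $v_+$ suffice. Now apply Proposition
\ref{basic}(a). \qed

\subsection{Edge Scaling}

\begin{proposition}
Theorem \ref{T1}{\rm(ii)} holds for the Gaussian ensemble.
\end{proposition}
\pf Let $c\ne0$, and suppose that infinitely many $R_N$ satisfy equations of order at most three
and bounded degree. Apply Proposition \ref{free}, and take the terms of lowest order in $\xi_\pm$.
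This gives such an equation, independent of $\xi_\pm$, for $\xi_+k(s-c)+\xi_-k(s+c)$, where $k$ is
the eigenvalue density for the weight $e^{-x^2}$. In terms of the $N$th normalised Hermite function
$\phi$,
\[ k=\tfrac12\big(\phi'^2+(2N-x^2)\phi^2\big),\qquad k'=-\phi\phi'-x\phi^2,\qquad
\phi''=(x^2-M^2)\phi,\qquad M=\sqrt{2N+1}. \]

Choose $a>|c|$ so that $a_\pm=a\pm c$ have $\sqrt{a_+/a_-}$ irrational. Put $\epsilon=(2M)^{-1/2}$
and $s=M-a+\epsilon t$. Normalise the two functions $\phi(s\mp c)$ of $t$ so that their initial
data at $t=0$ are unit vectors. Along a subsequence they converge, with all derivatives, to
non-zero real solutions of $\ddot f_\pm=-a_\pm f_\pm$. With the same normalisation,
\[ 2\epsilon^2k\to\dot f^2+a_\pm f^2,\quad 2\epsilon^2k'\to-f^2,\quad
\epsilon^3k''\to-f\dot f,\quad \epsilon^4k'''\to a_\pm f^2-\dot f^2\qquad(f=f_\pm). \]
The normalising constants can be absorbed in $\xi_\pm$. By Proposition \ref{basic}(b) there is a
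polynomial relation between $t$ and
\begin{equation}\label{four}
\sum_\pm(\dot f_\pm^2+a_\pm f_\pm^2),\quad\sum_\pm f_\pm^2,\quad\sum_\pm f_\pm\dot f_\pm,\quad
\sum_\pm(\dot f_\pm^2-a_\pm f_\pm^2),
\end{equation}
which stays valid when $f_+$ and $f_-$ are multiplied by arbitrary constants.

The functions $t$ and $e^{i\sqrt{a_\pm}\,t}$ are algebraically independent. The resulting points
$(t,f_+,\dot f_+,f_-,\dot f_-)$ are therefore Zariski dense in $\C^5$. But the four quadratic forms
(\ref{four}) are algebraically independent: since $a_+\ne a_-$, they determine $f_\pm^2$, and then
$\dot f_\pm$ up to finitely many choices. This is a contradiction.

For $c=0$ there is a single function $f$. The same argument, applied to $\dot f^2+af^2$ and $f^2$,
excludes equations of order at most one. \qed

\section{The Jacobi Ensemble}

\subsection{Differential Equations}

Put $\theta=2N+\alpha+\beta$. In the Jacobi case
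\[ A^0(x)=\frac{B_+}{x-1}+\frac{B_-}{x+1},\qquad A_++A_-+B_++B_-=\tfrac12\theta\Lambda, \]
and $B_+$, $B_-$ have eigenvalues $\pm\alpha/2$, $\pm\beta/2$ respectively. The zeros of $\pi_N$ and
$\pi_{N-1}$ lie in $(-1,1)$. The first column of $Y(\pm1)$ is therefore proportional to a vector
$\ell_\pm=(1,\lambda_\pm)^T$ with $\lambda_\pm\ne0$, and
\begin{equation}\label{eig}
B_+\ell_+=\tfrac12\alpha\ell_+,\qquad B_-\ell_-=\tfrac12\beta\ell_- .
\end{equation}
If $\alpha=0$, then $B_+=0$ for the end intervals. For the interior interval $B_+\neq0$, since $Y$
then has a logarithmic singularity at $1$. From (\ref{laxeq}) we obtain
\begin{gather}
B_\pm'=\Big[\frac{A_+}{s\mp1}+\frac{A_-}{s\pm1},\,B_\pm\Big], \label{Beq}\\
-(1+\theta)\,m=(sA_+-sA_-+B_+-B_-)_{12}, \label{meq}
\end{gather}
the latter from the coefficient of $x^{-2}$ at infinity. By (\ref{sys}), (\ref{Ham}) and
(\ref{Beq}), each derivative of $R_N$ is a polynomial in the four residues, with coefficients in
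$\C(s)$, which is invariant under conjugation.

\begin{proposition}\label{jac}
Choose the gauge $\ell_+=\ell:=(1,1)^T$. Put $\mathsf n=\ell\ell^\perp$,
$\Xi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$B=\frac12\theta\Lambda-A_+-A_-$. The Jacobi ensemble is governed by (\ref{gsys}) with
\begin{gather}
B_+=\tfrac12\alpha\,\Xi+b\,\mathsf n,\qquad B_-=B-B_+,\qquad
g=\tfrac12\Big\la\frac{A_+}{s-1}+\frac{A_-}{s+1},\mathsf n\Big\ra,\notag\\
2b\,\la B,\mathsf n\ra=\la B,B\ra-\alpha\la B,\Xi\ra+\tfrac12(\alpha^2-\beta^2).\label{hyp}
\end{gather}
For $\theta\ne0$, equation (\ref{hyp}) defines an irreducible hypersurface in the five variables
$v_+,v_-,b$. Theorem \ref{T1}{\rm(i)} holds with $4$ in place of $\rho$.
\end{proposition}
\pf The form of $B_+$ follows from (\ref{eig}), and (\ref{hyp}) says that
$\la B_-,B_-\ra=\beta^2/2$. The value of $g$ is the condition that the second equation of
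(\ref{laxeq}), at $x=1$, preserve the direction $\ell$. The polynomial
$\la B,\mathsf n\ra=\det(v_+,\ell)^2+\det(v_-,\ell)^2-\theta$ is irreducible. It does not divide the
right side of (\ref{hyp}), whose leading part is $-2\det(v_+,v_-)^2$. Hence the hypersurface is
irreducible. The last claim follows from Proposition \ref{basic}(a). \qed

\subsection{Special Cases}

\begin{proposition}\label{sym}
Let $\alpha=\beta$, with $\alpha\neq0$ in the case of the end intervals. Put
$\eta=(B_+)_{12}/(A_+)_{12}$. Then $\eta$ is not identically $0$, $-s$ or $-1/s$. Up to diagonal
conjugation,
\[ A_+=\begin{pmatrix}a&1\\-a^2&-a\end{pmatrix},\quad
B_+=\begin{pmatrix}a_1&\eta\\(\alpha^2/4-a_1^2)/\eta&-a_1\end{pmatrix},\quad
A_-=\Lambda A_+\Lambda,\quad B_-=\Lambda B_+\Lambda, \]
where $a_1=\theta/4-a$, and $a$ is determined by
\begin{equation}\label{eta}
(s^2-1)\eta'=4a(\eta+s)(\eta+1/s)-\theta(1+s\eta).
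\end{equation}
\end{proposition}
\pf Parity gives $A_-$ and $B_-$, and the sum of the residues gives $a_1$. The entry
$p=(A_+)_{12}=\kappa w(s)\pi_N(s)^2$ is not identically zero. By (\ref{sys}) and (\ref{Beq}),
\[ \frac{p'}{p}=\frac{4a}{s}+\frac{4(sa_1-a\eta)}{s^2-1},\qquad
\frac{(\eta p)'}{p}=\frac{4(sa\eta-a_1)}{s^2-1}, \]
and these give (\ref{eta}). Equation (\ref{eta}) excludes $\eta\equiv-1/s$, and (\ref{meq}) excludes
$\eta\equiv-s$. If $\eta\equiv0$, then (\ref{eta}) gives $a_1=0$, so $\alpha=0$. Then (\ref{eig})
gives $B_+=0$, which is the excluded case. \qed

For $e=\pm1$ we write $B_e,\lambda_e,\ell_e$ for $B_\pm,\lambda_\pm,\ell_\pm$.

\begin{proposition}\label{step}
Multiply $w$ by $1-ex$, which raises $\alpha$ (if $e=1$) or $\beta$ (if $e=-1$) by one. Up to
diagonal conjugation, the new system is
\begin{equation}\label{schl}
\hat A=GAG^{-1}+G_xG^{-1}-\frac{1}{2(x-e)},\qquad
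G=\begin{pmatrix}x-e+m\lambda_e&-m\\-\lambda_e&1\end{pmatrix},
\end{equation}
with $m$ given by (\ref{meq}). The vector $\hat\ell_{-e}$ is proportional to $G(-e)\ell_{-e}$.
Moreover $(\hat B_e)_{12}\ne0$, so that $\hat\lambda_e$ is rational in $\hat B_e$ by (\ref{eig}).
\end{proposition}
\pf We have $\det G=x-e$ and $G(e)\ell_e=0$. Hence $\hat Y=GY\operatorname{diag}((x-e)^{-1},1)$ has a
polynomial first column. It also has the required behaviour at infinity, and the jump belonging to
$\hat W=(x-e)W$. The constant factor $-e$ in the weight only causes a diagonal conjugation. Thus
$\hat\Psi=(x-e)^{-1/2}G\Psi$, which gives (\ref{schl}).

The new exponent $\hat\gamma$ at $e$ is positive, so
$\hat B_e=\frac12\hat\gamma\,\hat Y(e)\Lambda\hat Y(e)^{-1}$. By orthogonality its $(1,2)$ entry is
\[ -\hat\gamma\,\hat Y_{11}(e)\hat Y_{12}(e)
=-\frac{\hat\gamma}{2\pi i}\int\frac{\hat\pi_N^2\hat W}{t-e}\,dt\neq0. \]
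\qed

\begin{proposition}
Theorem \ref{T1}{\rm(i)} holds for the Jacobi ensemble.
\end{proposition}
\pf Proposition \ref{jac} covers $\rho=4$. In each remaining case we express the residues, up to
diagonal conjugation, rationally in $N$, $s$ and a point of a $\rho$-dimensional algebraic set, and
apply Proposition \ref{basic}(a).

If $\alpha-\beta\in\Z$ and $\rho=2$, start from Proposition \ref{sym} with both exponents equal to
$\min(\alpha,\beta)$. The residues and $\lambda_\pm$ are rational in $N,s,\eta,\eta'$. This property
is preserved by Proposition \ref{step}.

The other cases concern the end intervals. For $\alpha=\beta=0$ we have $R_N=N^2/s$. Here $B_\pm=0$,
the $A_\pm$ are as in Proposition \ref{sym} with $a=N/2$, and $\lambda_-=-\lambda_+$. By Proposition
\ref{step} the single quantity $\lambda_+$ suffices for all integer $\alpha,\beta$.

Finally let $\alpha=0$ and $\beta\notin\Z$. Then $B_+=0$. In the gauge $(A_+)_{12}=1$ the nilpotent
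matrices $A_\pm$ depend on three parameters, which are subject to $\la B,B\ra=\beta^2/2$. This
leaves two. After adjoining $\lambda_+$, Proposition \ref{step} shows that three suffice for
$\alpha=1,2,\dots$. The reflection $x\mapsto-x$ exchanges $\alpha$ and $\beta$. \qed

\subsection{Hard Edge Scaling}

Let $F_\alpha(T;\xi)=\det(1-\xi K^{\rm B}_\alpha)$ on $(0,T)$, where
\[ K^{\rm B}_\alpha(x,y)=\tfrac14\int_0^1J_\alpha(\sqrt{xt})\,J_\alpha(\sqrt{yt})\,dt \]
is the Bessel kernel. Put $\delta=T\,d/dT$ and $\sigma_\alpha(T;\xi)=-\delta\log F_\alpha$. For any
$\sigma$ write
\[ y=\delta\sigma/T,\qquad z=\delta y,\qquad h=\sigma-Ty,\qquad\text{so that}\quad\delta h=-Tz. \]
Tracy and Widom \cite{TWB} proved that $\sigma_\alpha$ satisfies the first of the equations
\begin{align}
z^2&=y(1-4y)h+\alpha^2y^2,\label{S1}\\
2\delta z&=(1-8y)h+2\alpha^2y-Ty(1-4y).\label{S2}
\end{align}
The second follows by differentiation for small $\xi$, and then for all $\xi$ by analyticity. They
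also give
\begin{equation}\label{bc}
y\sim\frac{\xi\,T^\alpha}{4^{\alpha+1}\Gamma(\alpha+1)^2}\quad(T\to0),\qquad
y=\tfrac14\xi J_\alpha(\sqrt T)^2+O(\xi^2)\quad(\xi\to0).
\end{equation}

\begin{proposition}\label{limit}
Suppose that infinitely many $R_N$ satisfy equations of order at most $k$ and bounded degree. Then
$\sigma_\alpha(T;\xi)+\sigma_\beta(T;\xi)$ satisfies an equation of order at most $k$, with $\xi=1$
for the end intervals and $\xi=\frac12$ for the interior interval. If
$\alpha,\beta,\alpha-\beta\notin\Z$, then one such equation holds for all $\xi$.
\end{proposition}
\pf For the interior interval, $E_N$ is analytic on $(-1,1)$. Its value at $-s$ belongs to the
weight $w(1+\chi_{|x|<s})=2w(1-\frac12\chi_{|x|>s})$, so that $E_N(-s)=2^NE_N(s;\frac12)$. By this
identity and Propositions \ref{basic}(b) and \ref{free}, it suffices to show that
\[ E_N\big(1-T/2N^2;\xi\big)\to F_\alpha(T;\xi)\,F_\beta(T;\xi) \]
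locally uniformly for $\operatorname{Re}T>0$ and $\xi\in\C$.

We use the Mehler-Heine formula \cite[Theorem 8.1.1]{Sz}:
$N^{-\alpha}P_N^{(\alpha,\beta)}(\cos(x/N))\to(x/2)^{-\alpha}J_\alpha(x)$, locally uniformly in $\C$.
Rescale each end interval by $2N^2$. The two diagonal blocks of $K_N$ converge to $K^{\rm B}_\alpha$
and $K^{\rm B}_\beta$, locally uniformly after the factors $(xy)^{\alpha/2}$ and $(xy)^{\beta/2}$ are
removed. In the off-diagonal blocks the Christoffel-Darboux denominator is close to $\pm2$, so these
blocks are $O(N^{-1}x^{\alpha/2}y^{\beta/2})$. Hadamard's inequality allows us to pass to the limit
in the Fredholm series. \qed

\subsection{Transcendence of the Limiting Functions}

Let $\K=\C(T)$. For a differential field $L\supset\K$, let $L\la\sigma\ra$ be the field generated by
$\sigma$ and its derivatives. Let $\td(\sigma/L)$ be its transcendence degree over $L$, and write
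$\td(\sigma)$ when $L=\K$. A \emph{solution with parameter $\alpha$} is an element of some
differential field which satisfies (\ref{S1}) and (\ref{S2}). For a solution,
$L\la\sigma\ra=L(y,h,z)$ and $\td(\sigma/L)\le2$.

\begin{proposition}\label{poles}
Let $\sigma$ be a solution.

{\rm (a)} If a valuation, trivial on $\K$, satisfies $\ord\delta f\ge\ord f$ for all $f$, then
$\sigma,y,z$ have non-negative order.

{\rm (b)} Let $L$ be algebraically closed and $\td(\sigma/L)=1$. Consider a place of
$L\la\sigma\ra/L$ at which one of $\sigma,y,z$ has a pole. Then $\ord\sigma=-k$ and $\ord y=-2k$ for
some $k\ge1$, and
\[ \delta\sigma\sim\sigma^2,\qquad z\sim2\sigma y. \]
\end{proposition}
\pf (a) If $\ord y<0$, then (\ref{S1}) gives $\ord h\ge0$. The last term of (\ref{S2}) then has
smaller order than all the others, which is impossible. So $y$, $z$ and $\delta z$ have
non-negative order. By (\ref{S1}) and (\ref{S2}), so do $y(1-4y)h$ and $(1-8y)h$. Now use
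$(1-8y)^2+16y(1-4y)=1$.

(b) Let $t$ be a uniformiser. On $L((t))$ the derivation is the sum of $(\delta t)\,d/dt$ and the
action of $\delta$ on the coefficients. By (a), $\delta t\sim c_0t^{1-k}$ with $k\ge1$ and
$c_0\ne0$. Thus $\delta$ lowers every non-zero order by exactly $k$, and $\ord\delta f>-k$ whenever
$\ord f\ge0$.

If $y$ were regular, then so would be $\sigma$ and, by (\ref{S1}), $z$. Hence $y$ has a pole and
$\ord\sigma>\ord y$. Equation (\ref{S1}) gives $z^2\sim4Ty^3$. Therefore $\ord y=-2k$,
$\ord\sigma=-k$, $z\sim-2kc_0t^{-k}y$ and $\delta\sigma=Ty\sim k^2c_0^2t^{-2k}$. The last relation
gives $\sigma\sim-kc_0t^{-k}$. \qed

We shall use a B\"acklund transformation of Painlev\'e-III (see \cite{Ok}). Consider the system
\begin{equation}\label{Sa}
\delta y=ay+y(1-4y)u,\qquad \delta u=-au-\tfrac12(1-8y)u^2-\tfrac12T,
\end{equation}
and put $\sigma=2ayu+y(1-4y)u^2+Ty$. Let $a=\alpha$ or $a=-\alpha$. Substitution shows that solutions
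of (\ref{Sa}) with $y\neq0,\frac14$ correspond bijectively to solutions with parameter $\alpha$
having $y\ne0,\frac14$, and that $\K\la\sigma\ra=\K(y,u)$. The value $y=\frac14$ is possible only for
$\alpha=0$, and $y=0$ forces $\sigma=0$. A second substitution shows that
\begin{equation}\label{back}
(\hat y,\hat u)=(yu^2/T,\,-T/u)
\end{equation}
solves (\ref{Sa}) with $-a-1$ in place of $a$. Taking $a=-\alpha$, we can lower the parameter from
$\alpha$ to $\alpha-1$ without changing the field $\K\la\sigma\ra$. The only exception occurs when
$\alpha=1$ and $\hat y=\frac14$.

\begin{proposition}\label{dich}
Let $\sigma$ be a solution with a real parameter $\alpha$, where $\alpha=0$ or $\alpha\notin\Z$. Then
$\td(\sigma/L)\in\{0,2\}$ for every differential field $L\supset\K$.
\end{proposition}
\pf By (\ref{back}) we may assume $|\alpha|<1$. We may also assume that $L$ is algebraically closed.
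Suppose that $\td(\sigma/L)=1$. We apply the residue theorem on the curve with function field
$L\la\sigma\ra$ to
\[ \omega=\frac{z\,dy}{y(1-4y)}. \]
By Proposition \ref{poles}(b), $\sigma$ has $n\geq1$ poles and $y$ has $2n$, counted with
multiplicity.

At a zero of $y$, (\ref{S1}) gives $z=0$, so $\omega$ has no residue. At a zero of $1-4y$ of
multiplicity $j$ we have $z=\pm\alpha/4$, and the residue is $\mp\alpha j/4$. These residues add up
to at most $|\alpha|n/2$ in modulus.

At a pole of $\sigma$ of order $k$, put $r=z/2y$, so that $r\sim\sigma$. Dividing (\ref{S1}) by
$4y^2$ gives $Ty=r^2+\sigma+O(1)$. Thus $Ty=r^2(1+\epsilon)$ with $r\epsilon\sim1$. Modulo regular
differentials,
\[ \omega=-\tfrac12r\,dy/y=-dr-\tfrac12r\,d\epsilon. \]
The residue is therefore $\frac12\operatorname{Res}(r\epsilon\,dr/r)=-k/2$. These residues add up to
$-n/2$. Hence $|\alpha|\ge1$, a contradiction. \qed

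Next consider the Riccati equations
\begin{equation}\label{Ric}
\mathcal R_\alpha^\pm:\qquad 2\delta r=\alpha^2\mp T-r^2 .
\end{equation}
They are solved by $r=2\delta f/f$, where $4\delta^2f=(\alpha^2\mp T)f$. In particular
$r_\alpha=2\delta\log J_\alpha(\sqrt T)$ solves $\mathcal R_\alpha^+$. It is transcendental, since it
has infinitely many poles. For $\alpha\notin\frac12+\Z$ the linear equation has differential Galois
group $\SL$ over $\K$ \cite{Ko}, so $\mathcal R^\pm_\alpha$ has no algebraic solution. The following
is a variant of Kolchin's independence theorem \cite{Ko}.

\begin{proposition}\label{ric}
Let $\alpha\notin\frac12+\Z$. Suppose that a solution $r$ of $\mathcal R_\alpha^\pm$ is algebraic over
$\K(\tilde r)$, where $\tilde r$ solves $\mathcal R^+_\beta$. Then $\alpha+\beta$ or $\alpha-\beta$ is
an integer. If the two equations are the same, then $r=\tilde r$.
\end{proposition}
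\pf Both $r$ and $\tilde r$ are transcendental, and the irreducible relation between them is
preserved by the flow. The pairs of analytic solutions which satisfy it form a curve in the product
$\mathbb P^1\times\mathbb P^1$ of the projectivised solution spaces. This curve is finite over each
factor, and it is invariant under the image $\bar{\mathcal G}\subset\PGL\times\PGL$ of the joint
Galois group.

Both projections of $\bar{\mathcal G}$ therefore have finite kernel. The first is onto, hence so is
the second. Since $\PGL$ is simple, $\bar{\mathcal G}$ is the graph of an inner automorphism. So the
two local monodromies at $T=0$ are conjugate in $\PGL$, and $e^{2\pi i\alpha}=e^{\pm2\pi i\beta}$. If
the equations are the same, the action is diagonal and the only invariant curve is the diagonal.
\qed

\begin{proposition}\label{single}
Let $\sigma_\alpha=\sigma_\alpha(T;\xi)$ with $\xi\in\{\frac12,1\}$.

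{\rm (a)} A solution with parameter $0$ which is algebraic over $\K$ has $y=0$ or $y=\frac14$.

{\rm (b)} If $\alpha\notin\Z$, then $\td(\sigma_\alpha)=2$.

{\rm (c)} Let $\alpha\in\Z$ and $(\alpha,\xi)\ne(0,1)$. Then either
$\K\la\sigma_\alpha\ra=\K\la\hat\sigma\ra$ for a solution $\hat\sigma$ with parameter $0$ and
$\td(\hat\sigma)=2$, or else $\xi=1$ and $\td(\sigma_\alpha)=1$.
\end{proposition}
\pf Take an algebraic solution with $y\ne0$, with any parameter, and expand a branch at $T=\infty$.
Suppose that $y\sim aT^k$ with $a,k\neq0$. Since $\delta h=-Tz$, the degree of $h$ is at least $k+1$.
Then $y(1-4y)h$ has degree greater than $2k$, contrary to (\ref{S1}). So $y$ has a finite non-zero
limit, and $z,\delta z\to0$. If the limit were not $\frac14$, then $h$ would be bounded by
(\ref{S1}), contrary to (\ref{S2}). Hence $y\to\frac14$. If $\alpha=0$, the same count of degrees
excludes $y-\frac14\sim aT^k$ with $k<0$. This proves (a).

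(b) After rescaling to $(0,1)$, the kernel depends on $T$ as $T^{\alpha+1}$ times an entire function.
Continuation around $T=0$ therefore replaces $\xi$ by $\xi'=\xi e^{2\pi i\alpha}\notin[1,\infty)$. If
$\sigma_\alpha$ were algebraic, the preceding paragraph would give $\log|F_\alpha(T;\xi')|\sim-T/4$
as $T\to+\infty$. But the eigenvalues of $K_\alpha^{\rm B}$ on $(0,T)$ lie in $[0,1]$ and have sum
$O(\sqrt T)$. So $\log|F_\alpha(T;\xi')|=O(\sqrt T)$. Thus $\sigma_\alpha$ is not algebraic, and
Proposition \ref{dich} applies.

(c) Here $y$ is analytic at $T=0$. For $\alpha\ge1$ and $a=-\alpha$ we have $u=2\alpha+O(T)$. Hence
(\ref{back}) preserves the behaviour (\ref{bc}) at $T=0$, with $\alpha-1$ in place of $\alpha$. After
$\alpha$ steps we reach the parameter $0$ with $\hat y(0)=\xi/4$. If $\hat y\not\equiv\frac14$, apply
(a) and Proposition \ref{dich}. Otherwise $\xi=1$ and $\K\la\sigma_\alpha\ra=\K(\hat u)$, where
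$-\hat u$ solves $\mathcal R_0^-$. \qed

Let $\sigma_\alpha^{\rm f}$ denote $\sigma_\alpha(T;\xi)$ regarded as a formal power series in $\xi$,
with coefficients in the field $\mathcal M$ of meromorphic functions on a disc. We use the
$\xi$-adic valuation, which is trivial on $\K$. On a subfield on which it is non-trivial, the
residue field has strictly smaller transcendence degree over $\K$ than the subfield. By (\ref{bc}),
$y$ has positive order and $z/y$ has residue $r_\alpha$. In particular
$\td(\sigma_\alpha^{\rm f})=2$.

\begin{proposition}\label{indep}
{\rm (a)} If $\alpha,\beta,\alpha-\beta\notin\Z$, then
$\td(\sigma_\alpha^{\rm f},\sigma_\beta^{\rm f})=4$.

{\rm (b)} Let $\hat\sigma$ and $\sigma$ be solutions with parameters $0$ and $\beta\notin\Z$,
$\beta>-1$. If $\td(\hat\sigma)=\td(\sigma)=2$, then $\td(\hat\sigma,\sigma)=4$.
\end{proposition}
\pf (a) At most one of $\alpha,\beta$ lies in $\frac12+\Z$, so we may assume that $\alpha$ does not.
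If $r_\alpha$ and $r_\beta$ were algebraically dependent, Proposition \ref{ric} would give
$\alpha+\beta\in\Z$. The Bessel recurrence $(r_\beta-\beta)(r_{\beta+1}+\beta+1)=-T$ then gives
$\K(r_\beta)=\K(r_{-\alpha})$. Proposition \ref{ric} now gives $r_\alpha=r_{-\alpha}$, which is false.

So the residue field has transcendence degree at least two, and
$\td(\sigma_\alpha^{\rm f},\sigma_\beta^{\rm f})\ge3$. Proposition \ref{dich}, with
$L=\K\la\sigma_\alpha^{\rm f}\ra$, raises this to four.

(b) If not, then $\hat\sigma$ is algebraic over $\K\la\sigma\ra$, by Proposition \ref{dich}. The
field $\K\la\sigma\ra$ is the function field of the irreducible surface (\ref{S1}), with the
derivation fixed by (\ref{S2}). It is thus isomorphic to $\K\la\sigma_\beta^{\rm f}\ra$. This
isomorphism extends to a differential embedding of $\K\la\sigma,\hat\sigma\ra$ in the Puiseux series
in $\xi$ over the algebraic closure of $\mathcal M$. The residue field of the image is algebraic
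over $\K(r_\beta)$.

By Proposition \ref{poles}(a), $\hat\sigma$ has a residue, and this is a solution with parameter
$0$. It has transcendence degree at most one, so it is algebraic over $\K$ by Proposition
\ref{dich}. Let $y,z,h$ belong to $\hat\sigma$. By Proposition \ref{single}(a), either $y_*=y$ or
$y_*=y-\frac14$ has positive order. The element $r=\delta y_*/y_*$ has non-negative order.
Eliminating $h$ from (\ref{S1}) and (\ref{S2}) gives
\[ 2(\delta r+r^2)=(1-8y)\,r^2\,\frac{y_*}{y(1-4y)}-T\,\frac{y(1-4y)}{y_*}. \]
The residue of $r$ therefore solves $\mathcal R_0^+$ in the first case and $\mathcal R_0^-$ in the
second. It is algebraic over $\K(r_\beta)$, which contradicts Proposition \ref{ric}. \qed

It remains to see that nothing is lost by adding two solutions.

\begin{proposition}\label{sum}
If $\sigma$ and $\tilde\sigma$ are solutions, with any parameters, then
$\td(\sigma+\tilde\sigma)=\td(\sigma,\tilde\sigma)$.
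\end{proposition}
\pf Let $L$ be the algebraic closure of $\K\la\sigma+\tilde\sigma\ra$. We must show that
$\td(\sigma/L)=0$.

Suppose that $\td(\sigma/L)=1$. At a pole of $\sigma$ we have $\tilde\sigma\sim-\sigma$. Proposition
\ref{poles}(b) gives $\delta(\sigma+\tilde\sigma)\sim2\sigma^2$, although the left side lies in $L$.

Suppose that $\td(\sigma/L)=2$. Then $(y,h,z)$ is a generic point over $L$ of the irreducible cubic
(\ref{S1}), which contains the terms $z^2+4y^2h$. Equation (\ref{S1}) for $\tilde\sigma$ is another
cubic in $(y,h,z)$ over $L$, and it contains the terms $z^2-4y^2h$. The two cubics cannot be
proportional. \qed

\subsection{The Lower Bounds}

We now prove Theorem \ref{T1}(ii) for the Jacobi ensemble. By Propositions \ref{limit} and
\ref{sum}, it suffices to show that $\td(\sigma_\alpha,\sigma_\beta)\ge\rho$. Here $\xi=1$ for the end
intervals and $\xi=\frac12$ for the interior interval, and when $\alpha,\beta,\alpha-\beta\notin\Z$
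we may use the formal series instead. That last case is Proposition \ref{indep}(a).

By Proposition \ref{single}, $\td(\sigma_\alpha)=2$ for $\xi=\frac12$, and
$\td(\sigma_\alpha)\ge n(\alpha)$ for $\xi=1$. This settles the case $\alpha-\beta\in\Z$.

By symmetry there remains the case $\alpha\in\Z$, $\beta\notin\Z$, in which $\td(\sigma_\beta)=2$.
This is already enough for $(\alpha,\xi)=(0,1)$. Otherwise apply Proposition \ref{single}(c). Under
its first alternative, Proposition \ref{indep}(b) gives $\td(\sigma_\alpha,\sigma_\beta)=4$. Under
the second, $\xi=1$ and $\rho=3$. Then $\sigma_\beta$ is not algebraic over $\K\la\sigma_\alpha\ra$,
and Proposition \ref{dich} gives $\td(\sigma_\alpha,\sigma_\beta)=3$. This completes the proof of
Theorem \ref{T1}. \qed

\section{Reductions to Painlev\'e Transcendents}

\subsection{Integer Differences}

We prove Theorem \ref{T2}, using the following result of Jimbo and Miwa \cite[Appendix C]{JM}.
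Consider a Schlesinger deformation of
\[ \Phi_\zeta\Phi^{-1}=\frac{C_0}{\zeta}+\frac{C_1}{\zeta-1}+\frac{C_t}{\zeta-t}, \]
where $C_j$ has eigenvalues $\pm\theta_j/2$ and $C_0+C_1+C_t=-\frac12\theta_\infty\Lambda\ne0$. Let
$q(t)$ be the zero of the $(1,2)$ entry, assumed not identically $0,1,t,\infty$. Then $q$ solves
Painlev\'e-VI with parameters
\[ \big(\tfrac12(\theta_\infty-1)^2,\ -\tfrac12\theta_0^2,\ \tfrac12\theta_1^2,\
\tfrac12(1-\theta_t^2)\big). \]

Take first $\alpha=\beta=\gamma$. Put $\zeta=x^2$, $t=s^2$ and $\Phi=x^{-\Lambda/2}\Psi$. By parity,
(\ref{laxeq}) takes the above form with
\[ C_1=B_+,\qquad C_t=s^{-\Lambda/2}A_+s^{\Lambda/2},\qquad
C_0=\begin{pmatrix}-1/4&*\\0&1/4\end{pmatrix}. \]
The sum of these residues is lower triangular, with diagonal $\frac14(\theta-1)\Lambda$, and
$\theta>2$ for $N\ge2$. Also $\Phi_t\Phi^{-1}+C_t/(\zeta-t)$ is strictly lower triangular and
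independent of $\zeta$. A lower unitriangular gauge transformation removes this term and
diagonalises the sum of the residues, without changing the $(1,2)$ entry.

We obtain a Schlesinger deformation with $\theta_0=\frac12$, $\theta_1=\gamma$, $\theta_t=0$ and
$\theta_\infty=\frac12(1-\theta)$. These values give (\ref{pvi}). The zero of the $(1,2)$ entry is
\[ q=\frac{s(1+s\eta)}{s+\eta},\qquad\text{that is,}\qquad\eta=\frac{s(1-q)}{q-s^2}, \]
and Proposition \ref{sym} excludes the degenerate values. By that proposition and (\ref{eig}), the
residues and $\lambda_\pm$ are explicit rational functions of $N,s,q,q'$. Apply (\ref{schl})
$|\alpha-\beta|$ times and substitute the result in (\ref{Ham}). This gives $Q$. \qed

\subsection{The Obstruction in the Remaining Cases}

We prove Theorem \ref{T3}. Since $\rho=4$, we have $c\ne0$ or $\alpha-\beta\notin\Z$. Suppose that
infinitely many $R_N$ have chains of bounded complexity. Write $v=(v_+,v_-)$ for the variables of
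(\ref{gsys}), in the gauge of Proposition \ref{gauss} or Proposition \ref{jac}. The plan is to show
that a chain produces algebraic subvarieties of $\C^4$ which remain algebraic under the flow, and
that the monodromy around $s=0$ makes this impossible.

\medskip\noindent{\it Step 1: invariant subvarieties.}
Form a non-principal ultraproduct, over these $N$, of the fields of meromorphic functions on the
discs concerned. This is a differential field. Its field of constants $\C^*$ contains the class
$\nu$ of $N$, which is transcendental over $\C$. Polynomial relations in it correspond to relations
of bounded degree for almost all $N$, in the sense of the ultrafilter.

By Theorem \ref{T1}(ii), $R,R',R'',R'''$ are algebraically independent over $\C^*(s)$. It follows
that the four entries of $v$ are algebraically independent over $\C^*(s)$, and are algebraic over
$\C^*(s)\la R\ra$. In the Jacobi case this uses the irreducibility of (\ref{hyp}), which also shows
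that $b$ is rational in $v$. So $v$ solves the rational system (\ref{gsys}) with $N=\nu$. This
system is odd in $v$ and regular near $v=0$.

Each link of the chain raises the transcendence degree by at most three. Along the chain, the
transcendence degree of $v$ therefore falls from $4$ to $0$ in steps of at most three. So $v$ has
transcendence degree $d\in\{1,2,3\}$ over some algebraically closed differential field
$L\supset\C^*(s)$. Its locus $Z_*$ over $L$ is irreducible of dimension $d$, and of some degree
$D_1$. The ideal of $Z_*$ is stable under the derivation.

Let $r$ be the number of monomials of degree at most $D_1$ in $d+1$ variables. For each choice of
$d+1$ of the four coordinates, form the $r\times r$ determinant of these monomials evaluated at $r$
points of $\C^4$. These determinants are homogeneous, and they vanish on $Z_*^r$. Conversely, if
they vanish on $S^r$ for a set $S$, then the Zariski closure of $S$ has dimension at most $d$.

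Let $\Theta_s\subset(\C^4)^r$ be the common zero set of the determinants and of the numerators of
all their derivatives along (\ref{gsys}). Then $Z_*^r\subset\Theta_s$. Only finitely many elements of
$L$ are involved in this inclusion, and the field they generate can be embedded in $\C$. We obtain
the following statement.
\begin{quote}
$(*)$ If the complex numbers $\nu$, $s_0$ and the entries of $v$ are algebraically independent over
$\mathbb Q(c)$, respectively $\mathbb Q(\alpha,\beta)$, then $v$ lies on an irreducible variety $Z$
of dimension $d$ and degree $D_1$ with $Z^r\subset\Theta_{s_0}$.
\end{quote}
From now on fix such a $\nu$, and such an $s_0$ close to $0$.

\medskip\noindent{\it Step 2: the tangent cone and its symmetries.}
Near the origin, $\Theta_s$ consists of the $r$-tuples whose trajectories annihilate the
determinants. It is therefore transported by the flow along any path in $s$ which avoids the
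singular points. Its tangent cone at the origin is the algebraic set of all limits
$x_j/\epsilon_j$, with $x_j\in\Theta_s$ and $\epsilon_j\downarrow0$ \cite[\S8]{Ch}. The determinants
vanish on this cone.

Let $\Psi_0$ solve $\Psi_0'=A^0(x)|_{v=0}\Psi_0$ with $\Psi_0(0)=1$. Introduce coordinates
$u=(u_+,u_-)$ by $v_\pm=\Psi_0(\pm s)u_\pm$. The tangent cones form an algebraic family, apart from
finitely many $s$, and they are transported by the linearised flow. In the coordinates $u$ they are
therefore one fixed cone $\Theta^0$. This cone is invariant under the differential Galois group
$\mathcal G\subset\SL\times\SL$ of the linearised system.

In these coordinates (\ref{gsys}) reads
\[ u'=X(u)/s+(\text{cubic terms regular at }s=0)+O(|u|^5), \]
where
\[ X(u)=\Delta\cdot(-u_-,u_+),\qquad\Delta=\det(u_+,u_-). \]
The monodromy around $s=0$ is thus $u\mapsto u+2\pi iX(u)+O(|u|^5)$. Conjugate it by the dilation
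$u\mapsto\epsilon u$ and iterate it $\lfloor\tau_0/\epsilon^2\rfloor$ times, where $\tau_0>0$. As in
Euler's method, the result converges locally uniformly as $\epsilon\downarrow0$ to the flow of $X$ at
time $\tau=2\pi i\tau_0$. Since $X$ preserves $\Delta$, this flow is
\begin{equation}\label{twist}
(u_+,u_-)\mapsto(u_+\cos\tau\Delta-u_-\sin\tau\Delta,\ u_+\sin\tau\Delta+u_-\cos\tau\Delta).
\end{equation}
Hence (\ref{twist}) maps $\Theta^0$ into itself.

Call an irreducible $d$-dimensional variety $Z\subset\C^4$ \emph{admissible} if
$Z^r\subset\Theta^0$. Suppose that a biholomorphism of $\C^4$ maps $\Theta^0$ into itself. Then the
Zariski closure of the image of an admissible variety is admissible, because the determinants bound
its dimension by $d$.

Every point $v$ as in $(*)$ lies on an admissible variety. Indeed, apply $(*)$ to $v/j$ and dilate
the resulting variety by the factor $j$. By compactness of the Chow variety a subsequence converges
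as $j\to\infty$. Take a component of the limit through $v$.

\medskip\noindent{\it Step 3: the linear group.}
We claim that $\mathcal G$ contains $\{(g,CgC^{-1}):g\in\SL\}$ for some traceless $C\in\SL$. This is
clear if $\mathcal G=\SL\times\SL$.

In the Gaussian case each factor is equivalent to Weber's equation $f''=(x^2-1-2\nu)f$, with
$x=s\mp c$. For $\nu\notin\Z$ its Galois group is $\SL$ \cite{Kov}. If $\mathcal G$ were a proper
subgroup of the product, the two symmetric squares would be isomorphic, by Goursat's lemma. But
their exponential parts at infinity, $e^{\pm(s-c)^2}$ and $e^{\pm(s+c)^2}$, are different.

In the Jacobi case $\Psi_0$ is hypergeometric, with exponent differences $\alpha$, $\beta$ and
$\theta=2\nu+\alpha+\beta$. Let $M_\pm$ be its monodromy matrices at $\pm1$. Since $\nu$ is generic,
they generate an irreducible group and $M_+M_-$ has infinite order. If this group normalised a
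torus, both $M_\pm$ would be traceless, which would give $\alpha-\beta\in\Z$. So it is Zariski dense
in $\SL$.

Now $\mathcal G$ contains $(M_+,M_-)$ and $(M_-,M_+)$. By Goursat's lemma, its image in
$\PGL\times\PGL$ is either everything or the graph of conjugation by some $C$. In the second case $C$
exchanges $M_+$ and $M_-$ in $\PGL$. So it has order two in $\PGL$, and is traceless. This proves the
claim.

\medskip\noindent{\it Step 4: the contradiction.}
Put $\tilde u=C^{-1}u_-$, $e=u_++\tilde u$ and $o=u_+-\tilde u$. Conjugating (\ref{twist}) by
$(g,CgC^{-1})$ gives
\begin{equation}\label{twH}
(e,o)\mapsto\big(\exp(-\tau\Delta_HH)\,e,\ \exp(\tau\Delta_HH)\,o\big),\qquad
\Delta_H=\det(u_+,H\tilde u),
\end{equation}
where $H=g^{-1}Cg$. The matrices $H$ form an irreducible variety which spans $\mathfrak{sl}_2$, and
$H^2=-1$.

Let $Z$ be admissible, and suppose that it contains a point at which $u_+$ and $\tilde u$ are
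linearly independent. We show that $Z$ is the hyperbola
\begin{equation}\label{hyperb}
\{(\lambda u_+,\lambda^{-1}u_-):\lambda\in\C^\times\}
\end{equation}
through that point.

Suppose that $\Delta_H$ is not constant on $Z$. Then $\exp(i\tau\Delta_H)$ is transcendental over the
function field of $Z$. So a polynomial which vanishes on the image of $Z$ under (\ref{twH}) vanishes
on the whole orbit of $Z$ under the one-parameter group generated by the vector field $(-He,Ho)$.
This orbit thus has dimension at most $d$, and the vector field is tangent to $Z$.

For each $H$, then, either $\Delta_H$ is constant on $Z$ or $(-He,Ho)$ is tangent to $Z$. Both
conditions are closed in $H$, so one of them holds for all $H$. The fields $(-He,Ho)$ generate
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, so the second condition would give $Z=\C^4$. Hence all the
$\Delta_H$ are constant on $Z$. This says that $u_+\otimes\tilde u+\tilde u\otimes u_+$ is constant
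on $Z$. Unique factorisation of binary quadratic forms now gives (\ref{hyperb}).

Finally, take an admissible $Z$ through a point at which both $\Delta\neq0$ and
$\det(u_+,\tilde u)\neq0$. It has the form (\ref{hyperb}), and $\Delta$ is constant on it. For small
$\tau\ne0$ its image under (\ref{twist}) is admissible and satisfies the same hypothesis, so it is
again of the form (\ref{hyperb}). In particular the first component of the image stays on a fixed
line through the origin. But this component is
\[ \lambda u_+\cos\tau\Delta-\lambda^{-1}u_-\sin\tau\Delta, \]
with $u_+$ and $u_-$ linearly independent and both coefficients non-zero. This contradiction proves
Theorem \ref{T3}. \qed

\begin{thebibliography}{99}\small
\bibitem{ASvM} M. Adler, T. Shiota and P. van Moerbeke, Random matrices, vertex operators and the
Virasoro algebra, Phys. Lett. A 208 (1995), 67--78.
\bibitem{BD} A. Borodin and P. Deift, Fredholm determinants, Jimbo-Miwa-Ueno $\tau$-functions, and
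representation theory, Comm. Pure Appl. Math. 55 (2002), 1160--1230.
\bibitem{CL} S. Cantat and F. Loray, Holomorphic dynamics, Painlev\'e VI equation and character
varieties, arXiv:0711.1579.
\bibitem{CW} G. Casale and J.-A. Weil, Galoisian methods for testing irreducibility of order two
nonlinear differential equations, arXiv:1504.08134.
\bibitem{Ch} E. M. Chirka, Complex Analytic Sets, Kluwer, 1989.
\bibitem{EN} C. Eagles and J. Nagloo, On transformations in the second Painlev\'e family,
arXiv:2611.17179.
\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in
2D quantum gravity, Comm. Math. Phys. 147 (1992), 395--430.
\bibitem{Fo} P. J. Forrester, Evenness symmetry and inter-relationships between gap probabilities in
random matrix theory, Forum Math. 18 (2006), 711--743.
\bibitem{FN} J. Freitag and J. Nagloo, Algebraic relations between solutions of Painlev\'e
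equations, arXiv:1710.03304.
\bibitem{HS} L. Haine and J.-P. Semengue, The Jacobi polynomial ensemble and the Painlev\'e VI
equation, J. Math. Phys. 40 (1999), 2117--2134.
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential
equations with rational coefficients II, Physica D 2 (1981), 407--448.
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, Density matrix of an impenetrable Bose gas
and the fifth Painlev\'e transcendent, Physica D 1 (1980), 80--158.
\bibitem{Ko} E. R. Kolchin, Algebraic groups and algebraic dependence, Amer. J. Math. 90 (1968),
1151--1164.
\bibitem{Kov} J. J. Kovacic, An algorithm for solving second order linear homogeneous differential
equations, J. Symbolic Comput. 2 (1986), 3--43.
\bibitem{LC} S. Lyu and Y. Chen, Gaussian unitary ensemble with two jump discontinuities, PDEs and
the coupled Painlev\'e II and IV systems, arXiv:2006.07596.
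\bibitem{LCF} S. Lyu, Y. Chen and E. Fan, Asymptotic gap probability distributions of the Gaussian
unitary ensembles and Jacobi unitary ensembles, arXiv:1801.00521.
\bibitem{Ma} A. P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients of
semi-classical orthogonal polynomials, J. Comput. Appl. Math. 57 (1995), 215--237.
\bibitem{MC} C. Min and Y. Chen, Gap probability distribution of the Jacobi unitary ensemble: an
elementary treatment, from finite $n$ to double scaling, arXiv:1803.10954.
\bibitem{Mu} Y. Murata, Classical solutions of the third Painlev\'e equation, Nagoya Math. J. 139
(1995), 37--65.
\bibitem{Ok} K. Okamoto, Studies on the Painlev\'e equations IV, Funkcial. Ekvac. 30 (1987),
305--332.
\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.
\bibitem{TWB} C. A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, Comm.
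Math. Phys. 161 (1994), 289--309.
\bibitem{TW} C. A. Tracy and H. Widom, Fredholm determinants, differential equations and matrix
models, Comm. Math. Phys. 163 (1994), 33--72.
\bibitem{UW} H. Umemura and H. Watanabe, Solutions of the third Painlev\'e equation I, Nagoya Math.
J. 151 (1998), 1--24.
\bibitem{WFC} N. S. Witte, P. J. Forrester and C. M. Cosgrove, Gap probabilities for edge intervals
in finite Gaussian and Jacobi unitary matrix ensembles, Nonlinearity 13 (2000), 1439--1464;
arXiv:math-ph/0008032.
\bibitem{WX} X.-B. Wu and S.-X. Xu, Gaussian unitary ensemble with jump discontinuities and the
coupled Painlev\'e II and IV systems, arXiv:2002.11240.
\end{thebibliography}
\end{document}
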